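\documentclass{amsart}

\usepackage{amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Tight closure in diagonal hypersurfaces by counting degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of a theorem of A.~K.~Singh
\cite{Si}: if $K$ is a field of prime characteristic $p$ and $n \ge 3$, then
$$
(x_1 \dotsm x_n)^{n-2} \in (x_1^{n-1}, \dots, x_n^{n-1})^*
\quad\text{in}\quad R=K[X_1, \dots, X_n]/(X_1^n + \dots + X_n^n).
$$
For $n=3$ this says that $xyz \in (x^2,y^2,z^2)^*$, which M.~McDermott had
verified for $p<200$, see \cite{Mc}. Our proof consists of two applications of
the pigeonhole principle and the cancellation of a nonzerodivisor. It treats all
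$n$, all $p$ and all powers of $p$ at once, and does not need the hypothesis
$p \nmid n$ of \cite{Si}. The same three steps recover Singh's second theorem,
that the element lies in the Frobenius closure of the ideal exactly when
$p \not\equiv 1 \bmod n$.

\medskip

The original proof descends by induction to a polynomial ring in two variables,
and there inverts a matrix of binomial coefficients by means of a classical
determinant evaluation. The result on Frobenius closure requires a second
evaluation and a division into cases. For $n=3$, H.~Brenner gave another proof
in \cite[Example 4.7]{Br1}. He observed that the relation
$x \cdot x^2+y \cdot y^2+z \cdot z^2=0$ exhibits a twist of the syzygy bundle of
$x^2,y^2,z^2$ as an extension of the structure sheaf by itself, and applied his
criterion for tight closure in terms of vector bundles on elliptic curves; see
\cite{Br2} for further uses of such syzygies. This is the earlier work closest
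to ours, since we exploit the same relation. Here it enters through a one--line
identity which is available in every dimension, and no geometry is needed. Our
other ingredient, the degree count for parameter ideals in Lemma~\ref{count},
is well known: it is the usual way of seeing that $z^2 \in (x,y)^*$, as in
\cite[Example 1.2]{Sm2}, and \cite{Sm1} discusses degree bounds of this kind for
general graded rings. None of the results just cited is used in the proofs.

\section{Definitions}

We need only the definitions of the two closure operations. The general theory
may be found in \cite{HH}.

\medskip

Throughout, $q$ stands for a power $p^e$ of the characteristic, with $e \ge 0$.
For an ideal $J$, the ideal generated by the $q\,$th powers of its elements is
written $J^{[q]}$. It is generated by the $q\,$th powers of any set of
generators of $J$.

\begin{defn}
Let $J$ be an ideal of a Noetherian ring of characteristic $p$. An element $w$
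belongs to the {\it tight closure}\/ $J^*$ if some $c$ lying in no minimal prime
satisfies $cw^q \in J^{[q]}$ for all large $q$. It belongs to the
{\it Frobenius closure}\/ $J^F$ if $w^q \in J^{[q]}$ for some $q$.
\end{defn}

From now on $R=K[X_1, \dots, X_n]/(X_1^n + \dots + X_n^n)$ with $n \ge 3$, and
$x_i$ is the image of $X_i$. We give each $x_i$ degree one, and set
$$
h=(x_1 \dotsm x_n)^{n-2}, \qquad I=(x_1^{n-1}, \dots, x_n^{n-1}), \qquad
L=(x_2^{n-1}, \dots, x_{n-1}^{n-1}).
$$

\begin{defn}
A {\it power ideal of weight}\/ $d$ is an ideal of $R$ generated by positive
powers of $n-1$ of the elements $x_1, \dots, x_n$, with exponents adding up
to $d$.
\end{defn}

If $Q$ is a power ideal of weight $d$, then $Q^{[q]}$ is one of weight $dq$. We
shall use the two power ideals
$$
Q_1=(x_1^{n-1})+L \qquad\text{and}\qquad
Q_2=(x_1,\ x_2^{n-1}, \dots, x_{n-2}^{n-1},\ x_n) \subseteq (x_1,x_n)+L,
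$$
where $Q_2=(x_1,x_3)$ if $n=3$. The weight of $Q_1$ is $(n-1)^2$. The weight of
$Q_2$ is $(n-1)(n-3)+2$, which is at most $(n-1)(n-2)$ because $n \ge 3$.

\section{Preliminary computations}

The defining polynomial of $R$ is monic in each variable. Hence any $n-1$ of the
$x_i$ generate a polynomial ring over which $R$ is free, a basis being given by
$1,x_j,\dots,x_j^{n-1}$ where $x_j$ is the remaining variable. In particular,
each $x_i$ is a nonzerodivisor. Both lemmas below rest on this freeness.

\begin{lem}
A power ideal of weight $d$ contains every form of degree greater than $d$.
\label{count}
\end{lem}

\begin{proof}
By symmetry we may take the ideal to be
$Q=(x_1^{d_1}, \dots, x_{n-1}^{d_{n-1}})$. Then $R/Q$ has a $K$--basis
consisting of the monomials in which $x_i$ has exponent less than $d_i$ for
$i<n$, and $x_n$ has exponent less than $n$. These have degree at most
$\sum (d_i-1)+(n-1)=d$.
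\end{proof}

\begin{lem}
If $w \in R$ and $a \in Q_2^{[q]}$ satisfy
$x_n^q\,w \equiv a\,x_1^{(n-1)q} \bmod L^{[q]}$, then $w \in I^{[q]}$.
\label{cancel}
\end{lem}

\begin{proof}
We work in $R/L^{[q]}$, and write $u=x_1^q$ and $v=x_n^q$. The $q\,$th power of
the equation $x_1^n+\dots+x_n^n=0$ becomes $u^n+v^n=0$. The element $v$ is a
nonzerodivisor, since $R/L^{[q]}$ is free over
$K[x_2,\dots,x_n]/(x_2^{(n-1)q},\dots,x_{n-1}^{(n-1)q})$. As
$Q_2 \subseteq (x_1,x_n)+L$, we may write $a=\alpha u+\beta v$, and then
$$
vw=(\alpha u+\beta v)u^{n-1}=v(\beta u^{n-1}-\alpha v^{n-1}).
$$
Cancelling $v$ gives $w=\beta u^{n-1}-\alpha v^{n-1}$ in $R/L^{[q]}$, and so
$w \in I^{[q]}$.
\end{proof}

\section{Tight closure}

Singh's main theorem, \cite[Theorem 4.1]{Si}, now follows in a sharper form.

\begin{thm}
Let $R=K[X_1, \dots, X_n]/(X_1^n + \dots + X_n^n)$, where $n \ge 3$ and $K$ is
any field of prime characteristic $p$. For every $q=p^e$, the ideal
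$(x_1^{(n-1)q}, \dots, x_n^{(n-1)q})$ contains all forms of degree greater than
$n(n-2)q$. Consequently
$$
(x_1 \dotsm x_n)^{n-2} \in (x_1^{n-1}, \dots, x_n^{n-1})^*.
$$
\label{main}
\end{thm}

\begin{proof}
Let $w$ be a form of degree greater than $n(n-2)q$. Then $x_n^qw$ has degree
greater than $(n-1)^2q$, so it lies in $Q_1^{[q]}$ by Lemma~\ref{count}. Thus
$$
x_n^q\,w \equiv a\,x_1^{(n-1)q} \mod L^{[q]}
$$
for a form $a$ of degree $\deg w-(n-2)q>(n-1)(n-2)q$. Applying
Lemma~\ref{count} again, we get $a \in Q_2^{[q]}$. Hence $w \in I^{[q]}$ by
Lemma~\ref{cancel}.

In particular $x_1h^q \in I^{[q]}$ for all $q$. Since $x_1$ is a nonzerodivisor,
it lies in no minimal prime, and therefore $h \in I^*$.
\end{proof}

\section{Frobenius closure}

To dispense with the multiplier $x_1$, we must examine forms whose degree equals
the weight. The next lemma is the familiar computation behind the fact that $R$
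is F--pure precisely when $p \equiv 1 \bmod n$, for which see
\cite[Proposition 5.21(c)]{HR}.

\begin{lem}
Let $Q$ be a power ideal of weight $d$, and let $w$ be a form of degree at least
$d$ which is not in $Q$. Then $w^p \in Q^{[p]}$ if and only if
$p \not\equiv 1 \bmod n$.
\label{socle}
\end{lem}

\begin{proof}
We may again take $Q=(x_1^{d_1}, \dots, x_{n-1}^{d_{n-1}})$. By
Lemma~\ref{count}, $w$ has degree exactly $d$. The bases of $R/Q$ and
$R/Q^{[p]}$ described in the proof of that lemma have only one element in
degrees $d$ and $dp$ respectively, namely
$$
\mu=x_n^{n-1}\prod_{i<n}x_i^{d_i-1} \qquad\text{and}\qquad
\mu'=x_n^{n-1}\prod_{i<n}x_i^{d_ip-1}.
$$
Modulo $Q$, the form $w$ is a nonzero scalar multiple of $\mu$, so we may assume
$w=\mu$. Write $(n-1)p=nm+r$ with $0 \le r<n$. Then
$$
\mu^p=(-1)^m\,x_n^r\,(x_1^n+\dots+x_{n-1}^n)^m\prod_{i<n}x_i^{(d_i-1)p},
$$
and this lies in $Q^{[p]}$ exactly when $\mu'$ does not occur in its expansion.
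If $p \not\equiv 1 \bmod n$, then $r \ne n-1$ and $\mu'$ does not occur. If
$p=nk+1$, then $r=n-1$ and $m=(n-1)k$, and $\mu'$ occurs with coefficient
$\pm\, m!/(k!)^{n-1}$, which is nonzero in $K$ since $m<p$.
\end{proof}

With this we obtain \cite[Theorem 5.2]{Si}.

\begin{thm}
For $R$ as in Theorem~\ref{main}, we have
$$
(x_1 \dotsm x_n)^{n-2} \in (x_1^{n-1}, \dots, x_n^{n-1})^F
$$
if and only if $p \not\equiv 1 \bmod n$.
\label{frob}
\end{thm}

\begin{proof}
Suppose $p \not\equiv 1 \bmod n$. By Lemma~\ref{socle}, if $Q$ is a power ideal
of weight $d$, then $Q^{[p]}$ contains the $p\,$th power of every form of degree
at least $d$. Since $x_nh$ has degree $(n-1)^2$, we get
$(x_nh)^p \in Q_1^{[p]}$, that is,
$$
x_n^p\,h^p \equiv a\,x_1^{(n-1)p} \mod L^{[p]}
$$
for a form $a$ of degree $(n-1)(n-2)p$. This degree is at least the weight of
$Q_2^{[p]}$, so $a^p \in Q_2^{[p^2]}$. Raising the congruence to the $p\,$th
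power and applying Lemma~\ref{cancel} with $q=p^2$, we conclude that
$h^{p^2} \in I^{[p^2]}$.

Suppose now that $p \equiv 1 \bmod n$. The element
$x_nh=(x_1 \dotsm x_{n-1})^{n-2}x_n^{n-1}$ is the basis monomial of degree
$(n-1)^2$ in $R/Q_1$. Repeated use of Lemma~\ref{socle} shows that
$(x_nh)^q \notin Q_1^{[q]}$ for every $q$. On the other hand
$x_nI \subseteq Q_1$, because $x_n^n=-(x_1^n+\dots+x_{n-1}^n)$. Hence
$h^q \notin I^{[q]}$ for every $q$.
\end{proof}

\begin{rem}
When $p \not\equiv 1 \bmod n$ and $n \ge 4$, the degree of $a$ in the last proof
exceeds the weight of $Q_2^{[p]}$, and Lemmas~\ref{count} and~\ref{cancel}
already give $h^p \in I^{[p]}$. When $n=3$ our argument uses the exponent $p^2$.
The determinant computed in \cite{Si} shows that the exponent $p$ suffices in
this case as well, provided $p \equiv 5 \bmod 6$.
\end{rem}

\begin{rem}
At the end of \cite{Si}, the containment $xyz \in (x^2,y^2,z^2)^*$ is contrasted
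with $z^2 \in (x,y)^*$, which can be accounted for by colon--capturing. The proof
of Theorem~\ref{main} shows that the two are closely related. For $n=3$, it
applies Lemma~\ref{count} to the ideals $(x^{2q},y^{2q})$ and $(x^q,z^q)$. These
are the very degree counts which give
$$
xyz^2 \in (x^2,y^2)^* \qquad\text{and}\qquad y^2 \in (x,z)^*,
$$
two statements about parameter ideals, and Lemma~\ref{cancel} joins them
together. In Brenner's picture, they correspond to the quotient and to the
subbundle in the extension mentioned in the introduction.
\end{rem}

\end{document}
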